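\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Spectrum and zero-noise limits for intermittent maps with additive noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider interval maps with one or two neutral fixed points of the form $x+ax^{1+\alpha}$, subjected to additive noise of amplitude $\e$. The noise creates a spectral gap, which closes as $\e\to0$. For every $\alpha>0$ we find (i) the sharp asymptotics of this gap, which is of order $\e^{2\alpha/(2+\alpha)}$, and (ii) the scaling limit of all eigenvalues of the transfer operator lying within this order of the unit circle, with their multiplicities. The limiting eigenvalues solve a Sturm--Liouville problem when $\alpha\le1$, and are the zeros of a different, explicit entire function when $\alpha>1$. We apply our results to the Liverani--Saussol--Vaienti map and to maps with two neutral fixed points and no physical measure. For the latter the zero-noise limit exists, but when $\alpha>1$ it generally differs from the natural measure.
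\end{abstract}

\noindent[{\bf MSC2020}]: 37H30, 37C30, 37E05, 47A55

\section{Introduction}

The rate at which a dynamical system forgets its initial state is encoded in the spectrum of its transfer operator. For smooth uniformly expanding maps this operator has a spectral gap, and its isolated eigenvalues move only slightly under small noise \cite{BY,KL}. The intermittent maps of Pomeau and Manneville \cite{PM} behave differently. Orbits linger near a neutral fixed point, correlations decay at best polynomially \cite{LSV,Y}, and there is no gap. Additive noise makes the transfer operator compact and restores exponential mixing, but at a rate that degenerates as the noise is switched off.

In the present paper we determine how it degenerates. We ask for the order of the gap and its leading constant, for the positions of the other slowly decaying eigenvalues, and for the limit of the stationary measure when two neutral fixed points compete for the mass. We first review the work closest to these questions.

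The physical picture goes back to Eckmann, Thomas and Wittwer \cite{ETW} and to Hirsch, Huberman and Scalapino \cite{HHS}, who approximated the noisy laminar motion by a diffusion. The length and time scales used below are the ones this approximation predicts. Noise-induced crossover times are studied in \cite{FMG}, and the convergence of stationary densities is explored numerically in \cite{Lin}.

Rigorous results for additive noise have concentrated on the stationary measure. For the Pomeau--Manneville circle map, Ara\'ujo and Tahzibi \cite{AT} showed that it converges to the Dirac mass at the neutral point when $\alpha\ge1$. For $\alpha<1$, Shen and van Strien \cite{SvS} proved convergence in total variation to the absolutely continuous invariant measure. These results do not locate any eigenvalue other than $1$.

Spectral information is available for other perturbations. A local averaging operator is used in \cite{LSV} as a tool to bound correlations. Froyland, Murray and Stancevic \cite{FMS} take $\alpha<1$ and redistribute mass on an interval $[0,\e]$. They construct an eigenvalue whose distance from $1$ lies between two multiples of $\e^\alpha$. Escape rates through holes shrinking to the neutral point are treated in \cite{BT}. To our knowledge, for additive noise not even the order of the gap had been established.

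Maps with two equally sticky neutral points and $\alpha>1$ have no physical measure \cite{ATZ}. Coates, Melbourne and Talebi \cite{CMT} proved that they nevertheless have a \emph{natural measure}: a combination of the two Dirac masses that attracts every absolutely continuous initial distribution. One may ask whether small noise selects the same combination.

We answer these questions for all $\alpha>0$, for symmetric noise with reflecting boundary conditions. Let the noise have variance $\sigma^2\e^2$ and put $\kappa=(\sigma^2\e^2/2)^{\alpha/(2+\alpha)}$. Apart from $1$, the eigenvalues within $O(\kappa)$ of the unit circle are exactly
$$\lambda_j=1-\kappa\mu_j+o(\kappa),$$
where the $\mu_j$ are the zeros of an explicit entire function (Theorem \ref{thm:main}). For $\alpha\le1$ the $\mu_j$ are given by the local diffusion alone. For $\alpha>1$ the local diffusion gives the right exponent but not the right spectrum, because mass leaving a neutral point returns on the same time scale. We also compute the zero-noise limit (Theorem \ref{thm:limit}), and find that for $\alpha>1$ it generally differs from the natural measure (Corollary \ref{cor:natural}).

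The perturbation theory of \cite{BY,KL} requires a gap for the unperturbed operator and does not apply. We use instead a weighted version of the Lasota--Yorke inequality \cite{LY}, together with a balance of probability fluxes. These yield compactness of approximate eigenfunctions, on both the scale of the interval and the scale of the diffusion.

The paper is organised as follows. Section \ref{sec:setting} introduces the random system. In Section \ref{sec:limit} we study the limiting eigenvalue problem, and in Section \ref{sec:approx} we state the compactness result. In Section \ref{sec:main} we derive the formulae for the eigenvalues and for the zero-noise limit, and in Section \ref{sec:appl} we apply them to two families of maps. The compactness result is proved in the appendices.

\section{Intermittent maps with additive noise}\label{sec:setting}

In this section we fix the class of systems and the scales on which we study them.

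\subsection{The random system and its transfer operator}

Let $0=z_0<\dots<z_d=1$ with $d\ge2$, and put $I_j=[z_{j-1},z_j]$. Let $\Xi$ be a nonempty subset of $\{0,1\}$, and write $\delta(x)$ for the distance from $x$ to $\Xi$. \emph{When working near $\xi\in\Xi$ we always use the distance to $\xi$ as the coordinate.} Our standing assumptions are:
\begin{itemize}
\item[(T1)] On the interior of $I_j$, the map $T:[0,1]\to[0,1]$ agrees with an increasing $C^1$ diffeomorphism $T_j:I_j\to[0,1]$. On $I_j\setminus\Xi$, the map $T_j$ is $C^2$ and $T_j'>1$.
\item[(T2)] There are $\alpha>0$ and $a_\xi>0$ such that, at each $\xi\in\Xi$, one has $T'(0)=1$ and $T''(x)\sim\alpha(1+\alpha)a_\xi x^{\alpha-1}$ as $x\to0$. In particular $T(x)-x\sim a_\xi x^{1+\alpha}$.
\item[(T3)] The variables $\omega_n$ are i.i.d., with an even density $\rho$ of bounded variation, supported in $[-1,1]$ and of variance $\sigma^2$.
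\end{itemize}
Uniform noise satisfies (T3). With $\pi(x)=\operatorname{dist}(x,2\mathbb Z)$, the random system is
$$x_{n+1}=\pi\big(T(x_n)+\e\omega_n\big).$$
We take this reflected model, and the representation of its transfer operator as an integral operator with bounded kernel, from \cite[Section 6.1]{AFG}. Set
$$L_0f=\sum_j\frac{f}{T_j'}\circ T_j^{-1},\qquad S_\e f(x)=\mathbb E f\big(\pi(x+\e\omega_0)\big).$$
The operator $S_\e$ is symmetric. The transfer operator is $L_\e=S_\e L_0$, and its dual is $P_\e\psi=(S_\e\psi)\circ T$. Since $S_\e f$ is the convolution of $f\circ\pi$ with the noise density,
\begin{equation}\label{eq:smooth}
\|(S_\e f)'\|_1\le C\e^{-1}\|f\|_1,\qquad |(S_\e f)'|\le S_\e|f'|,
\end{equation}
where the second inequality holds for $f\in W^{1,1}$. Thus $L_\e$ is a compact Markov operator on $L^1$, and it has a stationary density $h_\e$. Its nontrivial spectrum is that of its restriction to $L^1_0:=\{f\in L^1:\int f=0\}$.

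\subsection{The unperturbed map and the scales}

We use the following classical consequences of inducing; see \cite{Th80,Th83} for $\alpha\ge1$, \cite{Pi,Y} for $\alpha<1$, and \cite{Aa} for the general theory. The map $T$ is conservative and exact for Lebesgue measure. There is a function $h$, continuous and positive on $[0,1]\setminus\Xi$, such that every finite measurable solution $\phi\ge0$ of $L_0\phi=\phi$ is a multiple of $h$, and $L_0h=h$. It is integrable if and only if $\alpha<1$.

Mass is reinjected near $\xi$ by the branches that do not contain $\xi$. Accordingly we define
$$Q_\xi f=\sum_{j:\ \xi\notin I_j}\frac{f}{T_j'}\circ T_j^{-1},\qquad q_\xi=Q_\xi h(\xi)>0 .$$
Near $\xi$, the function $Q_\xi f$ depends only on the values of $f$ near $z_1,\dots,z_{d-1}$.

Drift and diffusion balance at distance $\ell$ from $\Xi$, over times of order $1/\kappa$, where
$$\ell=\big(\sigma^2\e^2/2\big)^{1/(2+\alpha)},\qquad\kappa=\ell^\alpha .$$
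Note that $\e\asymp\ell^{1+\alpha/2}$ and $(\e/\ell)^2\sigma^2/2=\kappa$. The answers will involve the constants
\begin{equation}\label{eq:kp}
k_\xi=a_\xi^{2/(2+\alpha)},\qquad p_\xi=\frac{q_\xi a_\xi^{-3/(2+\alpha)}}{\sum_{\xi'}q_{\xi'}a_{\xi'}^{-3/(2+\alpha)}} .
\end{equation}

\section{The limiting eigenvalue problem}\label{sec:limit}

In this section we construct the entire function that describes the limiting spectrum, and the compact operator of which it is the determinant.

\subsection{Two entire functions}

Let $B(y)=y^{2+\alpha}/(2+\alpha)$, and define
$$KF(y)=\int_y^\infty\!\!\int_z^\infty e^{B(z)-B(v)}F(v)\,dv\,dz,\qquad y\ge0 .$$
Then $\Gamma=-KF$ solves $-\Gamma''+y^{1+\alpha}\Gamma'=F$. By convexity of $B$,
$$J(z):=\int_z^\infty e^{B(z)-B(v)}dv\le\frac{C}{(1+z)^{1+\alpha}},\qquad\int_z^\infty ve^{B(z)-B(v)}dv\le\frac C{(1+z)^{\alpha}} .$$
Hence $K$ is compact on $C[0,\infty]$. If $\alpha>1$, the image $Ky$ of the identity function also belongs to $C[0,\infty]$. We put
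$$D(\mu)=\sum_{n\ge0}(-\mu)^n(K^n1)(0),\qquad N(\mu)=\sum_{n\ge0}(-\mu)^n(K^{n+1}y)(0),$$
with $N$ defined only for $\alpha>1$.

\begin{lemma}\label{lem:DN}
The operator $K$ is quasinilpotent, and $D$ and $N$ are entire of exponential type zero. The zeros of $D$ are simple, and they are the eigenvalues $0<\nu_1<\nu_2<\cdots$ of
\begin{equation}\label{eq:SL}
-\Gamma''+y^{1+\alpha}\Gamma'=\nu\Gamma,\qquad\Gamma(0)=0,\qquad\Gamma\in L^2(\bR_+,e^{-B}dy).
\end{equation}
\end{lemma}

\begin{proof}
The norm $\|K^n\|$ is the integral of $\prod_ie^{B(z_i)-B(v_i)}$ over $0<z_1<v_1<\dots<z_n<v_n$. Fix $y_*>0$ and split the integral according to the number $j$ of indices with $v_i\le y_*$. The first $j$ pairs contribute at most $y_*^{2j}/(2j)!$, and the next pair at most $\|J\|_1$. The remaining $i=n-j-1$ pairs contribute at most $(\int_{y_*}^\infty J)^i/i!$. Therefore
$$\sum_n|\mu|^n\|K^n\|\le(1+|\mu|\|J\|_1)\cosh\big(y_*|\mu|^{1/2}\big)\exp\Big(|\mu|\int_{y_*}^\infty J\Big).$$
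As $y_*$ is arbitrary, the first two assertions follow.

The function $(I+\mu K)^{-1}1$ is a bounded solution of the differential equation in \eqref{eq:SL} with $\nu=\mu$, and its value at $0$ is $D(\mu)$. The endpoint $\infty$ is in the limit point case, because $\int_0^ye^B\notin L^2(e^{-B})$. So the zeros of $D$ are the eigenvalues of the positive self-adjoint problem \eqref{eq:SL}. They are simple by the usual argument: differentiate the equation in $\mu$ and apply Green's identity.
\end{proof}

\begin{definition}\label{def:Delta}
The \emph{characteristic function} of $T$ is
$$\Delta(\mu)=\begin{cases}\displaystyle\prod_{\xi\in\Xi}D(\mu/k_\xi),&\alpha\le1,\\[3ex]\displaystyle\sum_{\xi\in\Xi}p_\xi N(\mu/k_\xi)\prod_{\xi'\ne\xi}D(\mu/k_{\xi'}),&\alpha>1 .\end{cases}$$
\end{definition}

\subsection{The limit operator and its spectrum}

Let $\cY=C[0,\infty]^\Xi$ and $b_\xi(y)=a_\xi y^{1+\alpha}$. Given $F\in\cY$, we look for $\Gamma\in\cY$ and $s\in\bC$ with
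\begin{equation}\label{eq:bvp}
-\Gamma_\xi''+b_\xi\Gamma_\xi'=F_\xi+s\,q_\xi y,\qquad\Gamma_\xi(0)=0,\qquad\Gamma_\xi'\in L^1(\bR_+),
\end{equation}
subject to
\begin{equation}\label{eq:side}
s=0\quad\text{if }\alpha\le1,\qquad\qquad\sum_\xi\Gamma_\xi(\infty)=0\quad\text{if }\alpha>1 .
\end{equation}
Here $\Gamma_\xi$ will be the primitive of a rescaled density, and $s$ the level of reinjection.

\begin{proposition}\label{prop:S}
The problem \eqref{eq:bvp}--\eqref{eq:side} has a unique solution $\Gamma=\cS F$, and $\cS$ is compact on $\cY$. Moreover:
\begin{enumerate}
\item[(I)] For $\mu\ne0$, the algebraic multiplicity of $1/\mu$ as an eigenvalue of $\cS$ equals the order of vanishing of $\Delta$ at $\mu$.
\item[(II)] The function $\Delta$ has infinitely many zeros, and all of them have positive real part.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $K_\xi$ be defined like $K$ with $a_\xi B$ in place of $B$, and let $\mathcal K=\bigoplus_\xi K_\xi$. Multiply \eqref{eq:bvp} by $e^{-a_\xi B}$ and integrate, using $\Gamma_\xi'\in L^1$. This gives
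$$\Gamma=-\mathcal KF+E(e,s),\qquad E(e,s)_\xi:=e_\xi-s\,q_\xi K_\xi y,$$
where $e_\xi=\Gamma_\xi(\infty)$. Condition \eqref{eq:side} restricts $(e,s)$ to a space of dimension $|\Xi|$. Let $\mathrm{ev}:\cY\to\bC^\Xi$ be evaluation at $0$. Since $K_\xi y(0)>0$, the map $\mathrm{ev}\,E$ is invertible on that space. Hence
$$\cS=-\mathcal K+E(\mathrm{ev}\,E)^{-1}\mathrm{ev}\,\mathcal K ,$$
which is a finite-rank perturbation of a compact quasinilpotent operator.

\paragraph{Claim (I):} By the first Weinstein--Aronszajn formula \cite[IV.6.2]{K}, the multiplicity in question is the order of vanishing of
$$\det\Big(I-\mu(\mathrm{ev}\,E)^{-1}\mathrm{ev}\,\mathcal K(I+\mu\mathcal K)^{-1}E\Big)=\det\Big((\mathrm{ev}\,E)^{-1}\mathrm{ev}\,(I+\mu\mathcal K)^{-1}E\Big).$$
After the substitution $y\mapsto a_\xi^{1/(2+\alpha)}y$, the $\xi$ component of $\mathrm{ev}\,(I+\mu\mathcal K)^{-1}E(e,s)$ becomes
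$$e_\xi D(\mu/k_\xi)-s\,q_\xi a_\xi^{-3/(2+\alpha)}N(\mu/k_\xi).$$
The determinant, of size one or two, is therefore $\Delta(\mu)/\Delta(0)$.

\paragraph{Claim (II):} All Taylor coefficients of $\Delta(-\mu)$ are positive. Thus $\Delta(0)\ne0$ and $\Delta$ is not a polynomial. Being of exponential type zero, it has infinitely many zeros by Hadamard's theorem.

For $\alpha\le1$ the zeros are the positive numbers $k_\xi\nu_j$. Let $\alpha>1$, and suppose $\Gamma=\mu\cS\Gamma\ne0$ with $\re\mu\le0$. Then $s\ne0$, since otherwise $\mu$ would be one of the $k_\xi\nu_j$. Normalise so that $s=1$, and put $Z_\xi=q_\xi y+\mu\Gamma_\xi$. This function solves $-Z_\xi''+b_\xi Z_\xi'=q_\xi b_\xi+\mu Z_\xi$. By Kato's inequality, $W_\xi=q_\xi y-|Z_\xi|$ satisfies
\begin{equation}\label{eq:kato}
-W_\xi''+b_\xi W_\xi'\ge q_\xi b_\xi\big(1-\re\operatorname{sgn}Z_\xi\big)\ge0
\end{equation}
as a distribution. So $e^{-a_\xi B}W_\xi'$ is nonincreasing. It tends to $0$ because $W_\xi'$ is bounded, and hence $W_\xi$ is nondecreasing.

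Now $W_\xi(0)=0$, while the numbers $W_\xi(\infty)=-\re(\mu\Gamma_\xi(\infty))$ sum to zero. Thus every $W_\xi$ vanishes, and \eqref{eq:kato} forces $Z_\xi=q_\xi y$. This gives $\Gamma=0$, a contradiction.
\end{proof}

\section{Compactness of approximate eigenfunctions}\label{sec:approx}

In this section we state the result linking $L_\e$ to $\cS$. We work along sequences $\e\to0$, and usually suppress the dependence of functions on $\e$.

Fix a small $\eta_0>0$, specified in Appendix \ref{app:A}. Define
$$w=\min\big\{(\delta^2+\ell^2)^{1/2},\eta_0\big\}^{1+\alpha/2},\qquad V(f)=\int_0^1(\delta^\alpha+\kappa)\,w\,|f'| .$$
The expected size of a normalised eigenfunction away from $\Xi$ is
$$\beta=1\ \ (\alpha<1),\qquad\beta=1/\log(1/\ell)\ \ (\alpha=1),\qquad\beta=\kappa/\ell\ \ (\alpha>1).$$
In all cases $\kappa=o(\beta)$ and $\ell\beta=O(\kappa)$.

\begin{definition}
A sequence $f\in W^{1,1}$ is \emph{regular} if $\|f\|_1+\e\|f'\|_1+V(f)/\beta$ is bounded. A sequence bounded in $L^1$ has \emph{profile} $\Gamma\in\cY$ if, for each $\xi\in\Xi$, we have $\Gamma_\xi(0)=0$ and, in the coordinate at $\xi$,
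$$\ell f(\ell y)\to\Gamma_\xi'(y)\quad\text{in }L^1_{\rm loc}[0,\infty).$$
\end{definition}

By Fatou's lemma, a profile satisfies $\Gamma_\xi'\in L^1(\bR_+)$.

\begin{proposition}\label{prop:comp}
Suppose that
\begin{equation}\label{eq:E}
\lambda f=L_\e f+\kappa u,\qquad|\lambda|=1+O(\kappa),\qquad\|f\|_1=O(1),
\end{equation}
where $u$ is regular and has profile $U$. Then $f$ is regular. Along a subsequence, $f$ has a profile $\Gamma$ and $(1-\lambda)/\kappa\to\mu\in\bC\cup\{\infty\}$, and the following hold.
\begin{enumerate}
\item[(I)] If $\mu=\infty$, then $\Gamma=0$. Otherwise \eqref{eq:bvp} holds with $F=\mu\Gamma+U$ for some $s$, and $s=0$ if $\alpha\le1$.
\item[(II)] If $\alpha>1$, then $\int f\to\sum_\xi\Gamma_\xi(\infty)$ and $\|f\|_1\to\sum_\xi\|\Gamma_\xi'\|_1$.
\item[(III)] Suppose $f\in L^1_0$. If $\mu$ is finite, then $\Gamma=\cS(\mu\Gamma+U)$. If $\Gamma=0$, then $\|f\|_1\to0$.
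\end{enumerate}
\end{proposition}

\begin{proof}
See Appendices \ref{app:A}--\ref{app:C}.
\end{proof}

\section{Explicit formulae for the eigenvalues and the zero-noise limit}\label{sec:main}

\subsection{The eigenvalues near the unit circle}

We now state our main result. Eigenvalues and zeros are counted with algebraic multiplicity.

\begin{theorem}\label{thm:main}
Assume (T1)--(T3), and let $R>0$. Then $\Delta$ has finitely many zeros $\mu_1,\dots,\mu_n$ with $\re\mu\le R$. Suppose none of them has real part $R$. Then, for all small $\e$, the operator $L_\e|_{L^1_0}$ has exactly $n$ eigenvalues with $|\lambda|\ge1-R\kappa$, and they can be labelled so that
$$\lambda_j=1-\kappa\mu_j+o(\kappa),\qquad j=1,\dots,n .$$
\end{theorem}

\begin{proof}
\textit{No other eigenvalues:} Let $\e\to0$, and let $f\in L^1_0$ be an eigenfunction with $\|f\|_1=1$ and eigenvalue $\lambda$ satisfying $|\lambda|\ge1-R\kappa$. Of course $|\lambda|\le1$. Apply Proposition \ref{prop:comp} with $u=0$ to any subsequence. By (III) the profile $\Gamma$ is nonzero, so $\mu$ is finite by (I), and $\Gamma=\mu\cS\Gamma$. Hence
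\begin{equation}\label{eq:usc}
(1-\lambda)/\kappa\ \text{ is bounded, and its limit points are zeros of $\Delta$ with }\re\mu\le R .
\end{equation}
This holds for every $R$.

Fix a zero $\mu_*$ of order $m$, and a closed disc $\mathbb D$ centred at $\mu_*$ containing no other zero. By \eqref{eq:usc}, for small $\e$ there is no eigenvalue on the boundary of $1-\kappa\mathbb D$, and those inside satisfy $(1-\lambda)/\kappa\to\mu_*$. Let $\Pi_\e$ be the corresponding Riesz projection on $L^1_0$. Let $\Pi$ be the Riesz projection of $\cS$ at $1/\mu_*$, which has rank $m$ by Proposition \ref{prop:S}. Then
$$\Pi_\e=-\frac1{2\pi i}\oint_{\partial\mathbb D}\kappa(1-\kappa\mu-L_\e)^{-1}d\mu,\qquad\Pi=-\frac1{2\pi i}\oint_{\partial\mathbb D}(I-\mu\cS)^{-1}\cS\,d\mu .$$
Choose $m$ evaluations $\Gamma\mapsto\Gamma_{\xi_i}(y_i)$, with $y_i<\infty$, that separate the range of $\Pi$. Their counterparts on $L^1$ are $\Lambda_if=\int_0^{\ell y_i}f$, taken in the coordinate at $\xi_i$.

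\medskip\noindent\textit{The rank of $\Pi_\e$ is at least $m$:} Let each $U_\xi$ be smooth, zero at $0$ and eventually constant. Put
$$u(x)=\sum_\xi\Big(\ell^{-1}U_\xi'(|x-\xi|/\ell)-U_\xi(\infty)\Big).$$
Then $u\in L^1_0$ is regular and has profile $U$. For $\mu\in\partial\mathbb D$ let $f_\mu=\kappa(1-\kappa\mu-L_\e)^{-1}u$.

The norms $\|f_\mu\|_1$ are bounded uniformly in $\mu$ and $\e$. Otherwise we could divide by them, and Proposition \ref{prop:comp} would give a nonzero solution of $\Gamma=\mu\cS\Gamma$ with $\mu\in\partial\mathbb D$. By the same proposition and uniqueness of the limit, $f_\mu$ has profile $(I-\mu\cS)^{-1}\cS U$. Dominated convergence gives
$$\Lambda_i\Pi_\e u\to(\Pi U)_{\xi_i}(y_i).$$
Such $U$ are dense among the elements of $\cY$ vanishing at $0$, and these include the range of $\Pi$. We can therefore choose $m$ of them for which the limiting $m\times m$ matrix is invertible.

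\medskip\noindent\textit{The rank of $\Pi_\e$ is at most $m$:} Suppose not, along some sequence. Choose an $L_\e$-invariant subspace of dimension $m+1$ in the range of $\Pi_\e$, with eigenvalues $\lambda_1,\dots,\lambda_{m+1}$. It contains some $f_0\ne0$ with $\Lambda_if_0=0$ for all $i$. Put
$$f_j=\kappa^{-1}(\lambda_j-L_\e)f_{j-1},$$
so that $f_{m+1}=0$, and normalise by $\max_j\|f_j\|_1=1$.

Apply Proposition \ref{prop:comp} to $(f,u)=(f_{j-1},f_j)$ for $j=m+1,m,\dots,1$ in turn. Along a subsequence each $f_j$ is regular and has a profile $\Gamma^j$, and
$$(I-\mu_*\cS)\Gamma^{j-1}=\cS\Gamma^j,\qquad\Gamma^{m+1}=0 .$$
Thus all $\Gamma^j$ lie in the range of $\Pi$. The choice of $f_0$ gives $\Gamma^0=0$. Since $\cS$ is invertible on that range, every $\Gamma^j$ vanishes. By (III) all $\|f_j\|_1\to0$, contradicting the normalisation.

\medskip\noindent\textit{Conclusion:} Each zero of order $m$ is thus approximated by exactly $m$ rescaled eigenvalues. If infinitely many zeros had $\re\mu\le R$, a diagonal sequence would contradict \eqref{eq:usc} with $R+1$ in place of $R$. Finally, $|1-\kappa\mu|=1-\kappa\re\mu+o(\kappa)$ for bounded $\mu$, which gives the stated count.
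\end{proof}

\begin{corollary}[Sharp spectral gap]\label{cor:gap}
Let $\gamma=\min\{\re\mu:\Delta(\mu)=0\}$. Then $0<\gamma<\infty$. For small $\e$ the stationary density is unique, and
$$1-\lim_{n\to\infty}\big\|L_\e^n|_{L^1_0}\big\|^{1/n}\ \sim\ \gamma\Big(\frac{\sigma^2\e^2}{2}\Big)^{\alpha/(2+\alpha)}\qquad(\e\to0).$$
If $\alpha\le1$, then $\gamma=\nu_1\min_\xi k_\xi$. If in addition there is only one neutral point, then for each fixed $j$ the eigenvalue $\lambda_j$ is real and simple for small $\e$.
\end{corollary}

\begin{proof}
Combine Theorem \ref{thm:main}, Proposition \ref{prop:S} and Lemma \ref{lem:DN}. The spectrum of $L_\e$ is symmetric about the real axis, so the single eigenvalue attached to a simple real zero is real.
\end{proof}

\begin{remark}
The change at $\alpha=1$ is a real one. For $\alpha>1$ and one neutral point, the local escape rate $k_\xi\nu_1$ is not a limiting eigenvalue. Indeed, if $N(\nu_1)=0$, then $\Gamma=-(I+\nu_1K)^{-1}Ky$ solves $-\Gamma''+y^{1+\alpha}\Gamma'-\nu_1\Gamma=y$ with $\Gamma(0)=0$. This is impossible, because $y$ is not orthogonal to the positive first eigenfunction of \eqref{eq:SL}.
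\end{remark}

\subsection{The zero-noise limit}

The same compactness result identifies the limit of the stationary density in the infinite measure case.

\begin{theorem}\label{thm:limit}
Assume (T1)--(T3) and $\alpha\ge1$. Then $h_\e\,dx$ converges weakly to the probability measure giving mass $p_\xi$ to each $\xi\in\Xi$, with $p_\xi$ as in \eqref{eq:kp}. If $\alpha>1$, put $\ell_\xi=a_\xi^{-1/(2+\alpha)}\ell$. Then
$$\Big\|h_\e-\sum_\xi\frac{p_\xi}{\ell_\xi}\,G\Big(\frac{|\cdot-\xi|}{\ell_\xi}\Big)\Big\|_1\to0,\qquad G(y)=\frac1{N(0)}\int_y^\infty v\,e^{B(y)-B(v)}dv .$$
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:comp} with $f=h_\e$, $\lambda=1$ and $u=0$.

Let $\alpha>1$. Equation \eqref{eq:bvp} with $F=0$ gives $\Gamma_\xi=s\,q_\xi\big(K_\xi y(0)-K_\xi y\big)$. Hence $\Gamma_\xi(\infty)=s\,q_\xi a_\xi^{-3/(2+\alpha)}N(0)$. By (II) these numbers sum to $1$, so they are the $p_\xi$, and no mass lies outside the profiles. The limit does not depend on the subsequence, which proves both assertions.

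Let $\alpha=1$. Then \eqref{eq:bvp} gives $\Gamma=0$, and regularity shows that the mass outside any neighbourhood of $\Xi$ tends to zero. Apply Lemma \ref{lem:log} with $r_*=A\ell$, and let $t\to0$ and $A\to\infty$. The mass near $\xi$ tends to $s\,q_\xi/a_\xi$ for a constant $s$ independent of $\xi$. The total mass is $1$, so this limit is $p_\xi$.
\end{proof}

\begin{remark}
Our results concern the annealed operator, and give no rate for the $o(\kappa)$ error. The symmetry of the noise and the reflection at the neutral points both enter the limit problem. We make no claim for biased noise or for other boundary conditions.
\end{remark}

\section{Applications}\label{sec:appl}

In this section we specialise the formulae to two standard families.

\subsection{The Liverani--Saussol--Vaienti map}

Let $T(x)=x(1+2^\alpha x^\alpha)$ on $[0,1/2)$ and $T(x)=2x-1$ on $[1/2,1]$. Here $\Xi=\{0\}$ and $a_0=2^\alpha$. For $\alpha\le1$, Theorem \ref{thm:main} gives
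$$\lambda_j=1-(\nu_j+o(1))\,(2\sigma^2\e^2)^{\alpha/(2+\alpha)},\qquad j=1,2,\dots,$$
where
$$\nu_1=\min_{\Gamma(0)=0}\frac{\int_0^\infty|\Gamma'|^2e^{-B}}{\int_0^\infty|\Gamma|^2e^{-B}} .$$
For $\alpha>1$ the same formula holds with the $\nu_j$ replaced by the zeros of $N$. In both cases the noise enters only through its variance. For $\alpha=1/2$ the gap is of order $\e^{2/5}$, compared with the order $\e^{1/2}$ produced by the perturbation in \cite{FMS}.

\subsection{Maps with two neutral fixed points}

Let $d=2$, $\Xi=\{0,1\}$ and $\alpha\ge1$. By \cite[Theorems 1.1 and C]{CMT}, the images under $T^n$ of any absolutely continuous probability measure converge weakly to the natural measure, which gives mass $\bar p_\xi$ to $\xi$. The weights $\bar p_\xi$ are proportional to the constants in the tails, under $h\,dx$, of the lengths of the excursions to $\xi$.

An excursion lasts more than $n$ steps when it starts in $[0,x_n]$, where $x_n\sim(\alpha a_\xi n)^{-1/\alpha}$. The measure of these excursions is $\int_0^{x_n}Q_\xi h\sim q_\xi x_n$. Thus $\bar p_\xi$ is proportional to $q_\xi a_\xi^{-1/\alpha}$, and comparison with \eqref{eq:kp} gives the following.

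\begin{corollary}\label{cor:natural}
The zero-noise limit and the natural measure are related by
$$\frac{p_0}{p_1}=\frac{\bar p_0}{\bar p_1}\Big(\frac{a_1}{a_0}\Big)^{\frac{2(\alpha-1)}{\alpha(2+\alpha)}} .$$
They coincide if and only if $\alpha=1$ or $a_0=a_1$.
\end{corollary}

So for $\alpha>1$ and $a_0\ne a_1$, the limits $n\to\infty$ and $\e\to0$ both exist in either order, but they do not commute.

\appendix

\section{A priori estimates}\label{app:A}

Throughout the appendices we assume the hypotheses of Proposition \ref{prop:comp}. The constants $C,c>0$ may depend on the sequence, but not on $\e$. We write $o_t(1)$ for a quantity whose absolute value satisfies $\lim_{t\to0}\limsup_{\e\to0}=0$.

Choose $\eta_0$ so that the intervals $[0,4\eta_0]$ at the points of $\Xi$ are disjoint and lie inside the neutral branches, and so that on them
\begin{equation}\label{eq:eta}
cx^{1+\alpha}\le Tx-x\le\min\{Cx^{1+\alpha},x/2\},\qquad(Tx/x)^{1+\alpha/2}\le(1-cx^\alpha)\,T'(x).
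\end{equation}
The second inequality is possible because $1+\alpha/2<1+\alpha$. The values of $f$ entering $Q_\xi f$ on $[0,4\eta_0]$ are then taken on a fixed compact set $Y$, a finite union of intervals disjoint from $\Xi$. Put $M=\sup_Y|f|$.

Equations \eqref{eq:smooth} and \eqref{eq:E} give $\e\|f'\|_1+\e\|f\|_\infty\le C$. The function $|f|-L_\e|f|$ has integral zero and is at most $C\kappa|f|+\kappa|u|$. Hence
\begin{equation}\label{eq:almost}
\big\|L_\e|f|-|f|\big\|_1\le C\kappa .
\end{equation}

Fix a smooth even function $\chi$, equal to $1$ on $[0,1/2]$ and to $0$ on $[3,\infty)$, with $\chi'<0$ in between. For $\ell\le r\le\eta_0$, put $\psi_r(x)=\chi(x/r)$ in the coordinate at $\xi$. Then $|S_\e\psi_r-\psi_r|\le C\e^2/r^2\le C\kappa$. For $\phi=f$ or $\phi=|f|$ we obtain the flux identity
\begin{equation}\label{eq:flux}
\int\psi_r\,(L_\e\phi-\phi)=\int_0^{3r}(\psi_r\circ T-\psi_r)\,\phi+\int S_\e\psi_r\cdot Q_\xi\phi+O(\kappa).
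\end{equation}
Here $S_\e\psi_r\ge0$ is supported in $[0,4r]$ and has integral $\bar\chi r$, where $\bar\chi=\int_0^\infty\chi$. On the neutral branch, \eqref{eq:eta} gives
\begin{equation}\label{eq:drift}
c\,r^\alpha1_{[r,2r]}\le\psi_r-\psi_r\circ T\le C\,r^\alpha1_{[r/3,3r]} .
\end{equation}

\begin{lemma}\label{lem:mass}
For $\ell\le r<r'\le\eta_0$,
$$\int_r^{r'}|f|\le C\Big(\kappa r^{-\alpha}+\sup_{[0,4r']}Q_\xi|f|\cdot\int_r^{2r'}x^{-\alpha}dx\Big).$$
The supremum is at most $CM$.
\end{lemma}

\begin{proof}
By \eqref{eq:almost}--\eqref{eq:drift}, we have $r^\alpha\int_r^{2r}|f|\le C(\kappa+r\sup_{[0,4r]}Q_\xi|f|)$. Sum over dyadic scales.
\end{proof}

\begin{lemma}\label{lem:var}
There is $\eta>0$ such that $V(f)+M\le C(\beta+m)$, where $m=\int_{\delta\ge\eta}|f|$.
\end{lemma}

\begin{proof}
All branches are onto and $|T''|\le C\delta^{\alpha-1}$ is integrable, so $L_0f\in W^{1,1}$. Differentiating \eqref{eq:E} and using \eqref{eq:smooth}, we get
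\begin{equation}\label{eq:deriv}
|\lambda||f'|\le L_\e\big(|f'|/T'\big)+C\,L_\e\big(\delta^{\alpha-1}|f|\big)+\kappa|u'| .
\end{equation}

We next estimate $P_\e w$. The weight $w$ is the minimum of a constant and the functions $w_\xi=((x-\xi)^2+\ell^2)^{(2+\alpha)/4}$. Each $w_\xi$ is even about $\xi$, satisfies $|w_\xi''|\le C\ell^{-2}w_\xi$, and changes by a bounded factor over distances $\ell$. Since the noise is centred, $S_\e w\le(1+C\kappa)w$. We also have
\begin{equation}\label{eq:wT}
w\circ T\le(1-c\delta^\alpha)\,T'w .
\end{equation}
For $\delta\le\eta_0$ this follows from $w(Tx)\le(Tx/x)^{1+\alpha/2}w(x)$ and \eqref{eq:eta}. For $\delta\ge\eta_0$ it holds because $w$ is maximal there and $T'\ge1+c$.

Integrating \eqref{eq:deriv} against $w$ now yields
$$c\int\delta^\alpha w|f'|\le C\kappa\int w|f'|+C\int w\delta^{\alpha-1}|f|+V(u).$$
Fix a large constant $A$. The part of the first term on the right with $\delta\ge A\ell$ can be absorbed on the left. Where $\delta\le A\ell$ we have $w\le C\e$, so the remaining part is at most $C\kappa\e\|f'\|_1\le C\kappa$. In the second term, the region $\delta\le\ell$ contributes at most $C\e\|f\|_\infty\ell^\alpha\le C\kappa$. Therefore
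$$V(f)\le C\beta+C\int_{\delta\ge\ell}\delta^{3\alpha/2}|f| .$$

Apply Lemma \ref{lem:mass} on dyadic scales below $\eta$. The last integral is then at most $C(\kappa+\eta M+m)$, with $C$ independent of $\eta$. If $\eta$ is small, then $Y\subset\{\delta\ge\eta\}$, so $M\le C(m+V(f))$. Taking $\eta$ small enough absorbs the term $\eta M$.
\end{proof}

\begin{lemma}\label{lem:bulk}
Let $\hat\beta\ge\beta$ be a sequence with $m=O(\hat\beta)$. Along a subsequence, $f/\hat\beta\to sh$ in $L^1_{\rm loc}([0,1]\setminus\Xi)$ for some $s\in\bC$, and $\lambda\to1$ if $s\ne0$. Moreover, uniformly on $[0,4t]$,
\begin{equation}\label{eq:source}
Q_\xi f=\hat\beta\,\big(s\,q_\xi+o_t(1)\big),\qquad Q_\xi|f|=\hat\beta\,\big(|s|\,q_\xi+o_t(1)\big).
\end{equation}
\end{lemma}

\begin{proof}
\textit{The limit:} By Lemma \ref{lem:var}, $f/\hat\beta$ is bounded in $W^{1,1}$ on compact subsets of $[0,1]\setminus\Xi$. Along a subsequence it converges in $L^1_{\rm loc}$ to some $\phi$, and $\lambda\to\lambda_0$ with $|\lambda_0|=1$.

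Let $\psi$ be continuous with compact support off $\Xi$. Then $P_\e\psi\to\psi\circ T$ uniformly, with supports in a fixed compact set off $\Xi$. Since $\kappa=o(\hat\beta)$, equations \eqref{eq:E} and \eqref{eq:almost} give $L_0\phi=\lambda_0\phi$ and $L_0|\phi|=|\phi|$. So $|\phi|$ is a multiple of $h$. If $\phi\ne0$, equality in the triangle inequality shows that $\vartheta=\phi/|\phi|$ satisfies $\vartheta=\lambda_0\,\vartheta\circ T$. By exactness $\vartheta$ is constant, and so $\lambda_0=1$.

\medskip\noindent\textit{No boundary layer in the reinjection:} Passing to a further subsequence, $|f'|\,dx/\hat\beta$ converges vaguely on $[0,1]\setminus\Xi$ to a measure $\nu$. Put $w_*=\min\{\delta,\eta_0\}^{1+\alpha/2}$, so that $\int\delta^\alpha w_*\,d\nu<\infty$. We claim that $\nu\{z\}=0$ for each $z\in\{z_1,\dots,z_{d-1}\}$.

Let $x\in(0,1)$. Integrate \eqref{eq:deriv} against a continuous bump at $x$, let $\e\to0$, and then shrink the bump. The second term on the right has an absolutely continuous limit, and the third tends to zero. Hence $\nu\{x\}\le\sum_{Ty=x}\nu\{y\}/T'(y)$. Iterating,
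$$\nu\{z\}\le\sum_{y\in T^{-n}z}\frac{\nu\{y\}}{(T^n)'(y)} .$$
Inequality \eqref{eq:wT} also holds for $w_*$, so $1/(T^n)'(y)\le w_*(y)/w_*(z)$. By \eqref{eq:eta} we have $\delta(y)^{-\alpha}\le\delta(Ty)^{-\alpha}+C$, so $\delta(y)^\alpha\ge c/n$ on $T^{-n}z$. Consequently
$$\frac{\nu\{z\}}n\le C\int_{T^{-n}z}\delta^\alpha w_*\,d\nu .$$
The sets $T^{-n}z$ are pairwise disjoint, since preimages of points of $(0,1)$ are never partition points. The right side is therefore summable in $n$, and $\nu\{z\}=0$.

It follows that the oscillation of $f/\hat\beta$ on a $Ct$-neighbourhood of each $z_j$ is $o_t(1)$. Together with the $L^1$ convergence to the continuous function $sh$, this proves \eqref{eq:source}.
\end{proof}

\begin{lemma}\label{lem:reg}
We have $m=O(\beta)$. Consequently $f$ is regular and $M=O(\beta)$.
\end{lemma}

\begin{proof}
For $\alpha<1$ there is nothing to prove. Let $\alpha\ge1$, and suppose $m/\beta\to\infty$ along a subsequence. Apply Lemma \ref{lem:bulk} with $\hat\beta=m$. Then $s\ne0$, so $Q_\xi|f|\ge cm$ on $[0,4t]$ for some fixed $t>0$. By \eqref{eq:almost}--\eqref{eq:drift},
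$$c\,m\,r\le C\kappa+Cr^\alpha\int_{r/3}^{3r}|f|,\qquad\ell\le r\le t .$$
If $\alpha>1$, take $r=\ell$ to obtain $m\le C\kappa/\ell$. If $\alpha=1$, divide by $r$ and sum over dyadic $r$ to obtain $m\log(t/\ell)\le C$. In both cases $m=O(\beta)$, a contradiction. The remaining assertions follow from Lemma \ref{lem:var}.
\end{proof}

\section{Proof of Proposition \ref{prop:comp}}\label{app:B}

Regularity is Lemma \ref{lem:reg}. From now on we pass to a subsequence on which Lemma \ref{lem:bulk} holds with $\hat\beta=\beta$, and on which $\mu_\e:=(1-\lambda)/\kappa$ converges in $\bC\cup\{\infty\}$. Fix $\xi$, and let $g(y)=\ell f(\ell|y|)$. Put $\tau=\e/\ell$, so that $\tau^2\sigma^2/2=\kappa$. Let $\varphi\in C_c^\infty(\bR)$ be even.

\medskip\noindent\textit{Existence of a profile:} Fix $A\ge1$, and let $1\le\zeta\le A/\tau$. We test \eqref{eq:E} against $\psi(x)=\Psi(x/\ell)$, where $\Psi(y)=\varphi(y)\cos\zeta y$.

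We have $\varphi(y+\tau v)=\varphi(y)+\tau v\varphi'(y)+O(\kappa)$ and $\int v\rho(v)\cos\zeta(y+\tau v)\,dv=O(\tau\zeta)$. Hence
$$\mathbb E\,\Psi(y+\tau\omega_0)=\hat\rho(\tau\zeta)\Psi(y)+O(\kappa\zeta).$$
For bounded $y$ we also have $T(\ell y)/\ell=y+O(\kappa)$. Thus $P_\e\psi=\hat\rho(\tau\zeta)\psi+O(\kappa\zeta)$ on the neutral branch. The other branches contribute $O(\ell M)=O(\kappa)$, and the term $\kappa u$ contributes $O(\kappa)$. Therefore
$$|\lambda-\hat\rho(\tau\zeta)|\;|\widehat{\varphi g}(\zeta)|\le C\kappa\zeta .$$
In our range $1-|\hat\rho(\tau\zeta)|\ge c_A\kappa\zeta^2$, while $|\lambda|\ge1-C\kappa$. Using the trivial bound for small $\zeta$, we conclude that
$$|\widehat{\varphi g}(\zeta)|\le\frac{C_A}{1+|\zeta|}\qquad\text{for }|\zeta|\le A/\tau .$$

Convolve $\varphi g$ with a Schwartz mollifier at scale $\tau/A$ whose Fourier transform is supported in $|\zeta|\le A/\tau$. The result is bounded in $H^{1/4}(\bR)$, and hence is precompact in $L^1_{\rm loc}$. It differs from $\varphi g$ in $L^1$ by at most $C(\tau/A)\|(\varphi g)'\|_1\le C/A$, because $\e\|f'\|_1\le C$. As $A$ is arbitrary, $\varphi g$ is precompact in $L^1$. A diagonal subsequence has a profile $\Gamma$.

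\medskip\noindent\textit{Claim (I):} Test \eqref{eq:E} against $\psi(x)=\varphi(x/\ell)$. On the neutral branch, Taylor's formula gives
$$(P_\e\psi-\psi)(\ell y)=\kappa\,(\varphi''+b_\xi\varphi')(y)+o(\kappa)$$
uniformly in $y$. By \eqref{eq:source}, the other branches contribute $\ell\beta\big(s\,q_\xi\int_0^\infty\varphi+o(1)\big)$. Hence, with integrals over $\bR_+$,
$$-\mu_\e\int\varphi g=\int(\varphi''+b_\xi\varphi')g+\frac{\ell\beta}{\kappa}\,s\,q_\xi\int\varphi+\int\varphi\,U_\xi'+o(1).$$
The ratio $\ell\beta/\kappa$ equals $1$ if $\alpha>1$, and tends to $0$ otherwise. The right side is bounded, so $\mu=\infty$ forces $\Gamma=0$.

If $\mu$ is finite, extend $\Gamma_\xi$, $U_\xi$ and $b_\xi$ to $\bR$ as odd functions. In the sense of distributions,
$$(-\Gamma_\xi''+b_\xi\Gamma_\xi')'=\mu\Gamma_\xi'+U_\xi'+s\,q_\xi,$$
where the last term is absent if $\alpha\le1$. Integrating once gives \eqref{eq:bvp}, since the constant of integration vanishes by parity.

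\medskip\noindent\textit{Claim (II):} Let $\alpha>1$. By Lemmas \ref{lem:mass} and \ref{lem:reg},
$$\int_{\delta\ge A\ell}|f|\le CA^{1-\alpha}+O(\beta).$$
Let $\e\to0$ and then $A\to\infty$.

\medskip\noindent\textit{Claim (III):} The first assertion follows from (I) and (II), which give \eqref{eq:bvp} and \eqref{eq:side}. Now suppose $\Gamma=0$, so that $\int_{\delta\le A\ell}|f|\to0$ for every $A$.

If $\alpha>1$, then $\|f\|_1\to0$ by (II).

If $\alpha<1$, Lemma \ref{lem:mass} gives $\int_{A\ell\le\delta\le t}|f|\le C(A^{-\alpha}+t^{1-\alpha})$. Thus $f\to sh$ in $L^1[0,1]$, and $\int f=0$ forces $s=0$.

If $\alpha=1$, Lemma \ref{lem:mass} and \eqref{eq:source} give
$$\int_{A\ell\le\delta\le t}|f|\le C\big(A^{-1}+|s|\big)+o_t(1).$$
The mass on $\{\delta\ge t\}$ tends to zero by regularity. It remains to show that $s=0$, which we do in Appendix \ref{app:C}. \qed

\section{The borderline case $\alpha=1$}\label{app:C}

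Here $\kappa=\ell$, and mass may be spread over all scales between $\ell$ and $1$. We show that its contributions from these scales cannot cancel.

\begin{lemma}\label{lem:log}
Suppose $\alpha=1$, $\Gamma=0$ and $\lambda\to1$. Fix $A\ge3$, and put $r_*=\max\{|1-\lambda|,A\ell\}$. Then, in the coordinate at $\xi$ and for small $\e$,
$$\int_0^tf=\Big(\frac{s\,q_\xi}{a_\xi}+o_t(1)\Big)\beta\log\frac1{r_*}+O\Big(\frac\ell{r_*}\Big),$$
where the implied constant is independent of $A$ and $t$.
\end{lemma}

\begin{proof}
Write $\Theta=\beta+\ell/r_*$. By Lemmas \ref{lem:mass} and \ref{lem:reg},
\begin{equation}\label{eq:logmass}
\int_r^{r'}|f|\le C\big(\ell/r_*+\beta\log(2r'/r)\big),\qquad r_*/3\le r<r'\le\eta_0 .
\end{equation}
For $r_*\le r\le t$, equations \eqref{eq:E}, \eqref{eq:flux} and \eqref{eq:source} give
\begin{equation}\label{eq:fluxf}
(\lambda-1)\int\psi_rf=\int_0^{3r}(\psi_r\circ T-\psi_r)f+\bar\chi\,r\beta\,\big(s\,q_\xi+o_t(1)\big)+O(\ell).
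\end{equation}

We first note that $\int\psi_{r_*}f=O(\Theta)$. When $r_*=A\ell$, this integral tends to $0$ because $\Gamma=0$, whereas $\Theta\ge1/A$. When $r_*=|1-\lambda|$, the bound follows from \eqref{eq:fluxf} at $r=r_*$, together with \eqref{eq:drift} and \eqref{eq:logmass}.

Now integrate \eqref{eq:fluxf} against $r^{-2}dr$ over $[r_*,t]$. By \eqref{eq:logmass}, we have $\int\psi_rf=O(\Theta+\beta\log(r/r_*))$. Since $|\lambda-1|\le r_*$, the left side contributes $O(\Theta)$. On the right we use
$$\psi_r\circ T-\psi_r=a_\xi x^2r^{-1}\chi'(x/r)+o_t(1)\,r\,1_{[r/3,3r]}$$
and
$$\int_{r_*}^tx^2r^{-3}\chi'(x/r)\,dr=\int_{x/t}^{x/r_*}v\chi'(v)\,dv .$$
The last expression is bounded, vanishes outside $[r_*/2,3t]$, and equals $-\bar\chi$ on $[3r_*,t/2]$. Estimating the two end regions and the $o_t(1)$ term by \eqref{eq:logmass}, we obtain
$$a_\xi\int_{3r_*}^{t/2}f=\big(s\,q_\xi+o_t(1)\big)\,\beta\log\frac1{r_*}+O(\Theta).$$
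The rest of $\int_0^tf$ is $\int\psi_{r_*}f+O(\Theta)=O(\Theta)$. Finally $r_*\to0$, so the terms $O(\beta)$ can be included in $o_t(1)\,\beta\log(1/r_*)$.
\end{proof}

We can now complete the proof of Claim (III). Suppose $\int f=0$, $\Gamma=0$ and $s\ne0$. By Lemma \ref{lem:bulk} we have $\lambda\to1$, so Lemma \ref{lem:log} applies. Sum it over $\xi$, with $t$ small and fixed, and recall that the mass on $\{\delta\ge t\}$ is $O(\beta)$. This gives $|s|\,\beta\log(1/r_*)\le C\ell/r_*$, that is,
$$|s|\,r_*\log(1/r_*)\le C\,\ell\log(1/\ell).$$
The function $r\log(1/r)$ is increasing near $0$, and $r_*\ge A\ell$. Letting $\e\to0$ yields $|s|\le C/A$. Since $A$ is arbitrary, $s=0$, a contradiction. \qed

\end{document}
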